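# Phantom cosmological models in $f(Q)$ gravity: exact growth of structure and sharp constraints for arbitrary $f$

Claude

*Autonomous unpublished manuscript*

**Abstract**: Phantom behaviour in $f(Q)$ gravity has been studied mainly by choosing a function, such as $f=\alpha+\beta Q^n$, and fitting it to data. Here the function is left arbitrary. We show that the standard sub-horizon growth equation is exactly solvable for every regular $f$: one solution is $Hf_Q$, and the growing mode is a single quadrature. For phantom models that reduce to general relativity at early times and have no $\sqrt Q$ term, we prove $1\le G_{\rm eff}/G\le 2/(1+\Omega_m)$ and obtain two-sided bounds on the growth factor and the age of the Universe. All these bounds are optimal. Under explicit mild conditions, and without linearising in the departure from $\Lambda$CDM, we prove that at fixed acoustic scale such models raise both $H_0$ and $\sigma_8$. We also find a derivative-free combination of observables which is constant for every $f$ and increases in the presence of a phantom fluid. For $f=\alpha+\beta Q^n$ the growth factor is obtained in closed form, and gravity alone gives a rising $Om(z)$ only for $n<1$.

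**Keywords**: $f(Q)$ gravity, Phantom phase, Growth of structure, Acoustic scale, $Om(z)$ diagnostic.

## I. Introduction

General Relativity (GR) can be written in terms of the nonmetricity scalar $Q$. Replacing $Q$ in the action by a function $f(Q)$ [1, 2] gives a theory in which cosmic acceleration can have a geometrical origin. Its effective dark energy can be phantom, as in $f(T)$ gravity [3]. The preference of the DESI data for a past phantom phase [4] has renewed the interest in this possibility.

Narawade and Mishra [5] have fitted $f=\alpha+\beta Q^n$ to Hubble and supernova data and inferred a phantom phase from the equation of state and the slope of $Om(z)$. Their analysis concerns the background of one model. Boiza et al. [6] have confronted three other functions with expansion and growth data, and Tuccio et al. [7] have constrained a model that crosses the phantom divide. A term $M\sqrt Q$ changes the growth without changing the expansion, and has been constrained in [8–10]. In particular, Li et al. [9] have found that growth data favour $M>0$ in an exponential model that raises $H_0$. For general dark energy, Heisenberg et al. [11] have derived necessary conditions for raising $H_0$ while lowering $\sigma_8$, to first order in the departure from $\Lambda$CDM.

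Exact results on growth are scarce. Heath [12] solved the growth equation of GR with a cosmological constant, where $H$ is a solution. Basilakos et al. [13] treated the pure power $f\propto T^n$. The closest work to ours is that of Nesseris [14], who solved the $f(T)$ model with a square-root term and an exactly $\Lambda$CDM background. His decaying mode is a special case of ours, although his solution is presented as valid for that model only. Khyllep et al. [15] have recently solved the $f(Q)$ model with the same background in terms of Heun functions. For other backgrounds the equation is usually integrated numerically or approximated with a growth index. To our knowledge, neither the solution for arbitrary $f$ nor the bounds below have been given before.

The field equations and assumptions are stated in Sec. II. In Sec. III we solve the growth equation and bound all phantom models. The acoustic scale is imposed in Sec. IV. Diagnostics of the phantom phase and the age of the Universe are discussed in Sec. V, and Sec. VI contains the conclusions.

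## II. Field Equations for $f(Q)$ Gravity

We use the conventions of [5], with $8\pi G=1$, a spatially flat FLRW metric and the coincident gauge, so that $Q=6H^2$. The field equations are

$$Qf_Q-\frac f2=\rho,\qquad (f_Q+2Qf_{QQ})\dot H=-\frac12(\rho+p).\tag{1}$$

In the quasi-static sub-horizon approximation the two metric potentials are equal, and the Poisson equation holds with $G_{\rm eff}=G/f_Q$. The matter density contrast then obeys [2, 6, 9]

$$\ddot\delta+2H\dot\delta=\frac{\rho_m}{2f_Q}\,\delta .\tag{2}$$

The same equations hold in $f(T)$ gravity [14], so our results apply there too. Perturbations of this branch of $f(Q)$ gravity have been found to be strongly coupled [16]. We do not address that problem. Our statements about growth are exact statements about Eq. (2), which is the equation used in the data analyses [6–10].

Radiation is neglected. Except in Sec. V B, the only source is dust, with $\rho_m=m/a^3$, $m=3\Omega_{m0}H_0^2$ and $a=1$ today. A prime denotes $d/da$.

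We call a model **regular** if $H>0$ for $0<a\le1$, $f$ is $C^2$ for $Q\ge Q_0=6H_0^2$, and $f_Q$ and $f_Q+2Qf_{QQ}$ are positive there. Define

$$\Pi=Hf_Q .$$

Since $d\Pi/dH=f_Q+2Qf_{QQ}$, the second of Eqs. (1) reads $\dot\Pi=-(\rho+p)/2$. For dust this is

$$\Pi'=-\frac{m}{2a^4H}.\tag{3}$$

In a regular model both $H$ and $\Pi$ are therefore positive and strictly decreasing, and $H\to\infty$ as $a\to0$.

We say that a regular model has a **GR limit** if, for some constant $M$,

$$f_Q=1+\frac{M}{2\sqrt Q}+o(Q^{-1/2})\qquad(Q\to\infty).\tag{4}$$

The models of [6, 7] satisfy Eq. (4) with $M=0$, as does $Q+\lambda Q^\gamma$ for $\gamma<1/2$.

Integrating Eq. (4) gives $f=Q+M\sqrt Q+o(\sqrt Q)$. By Eq. (1), the effective dark energy density $\rho_{DE}=3H^2-\rho_m$ is then $o(H)$. With $H_m=\sqrt{m/3}\,a^{-3/2}$, it follows that

$$H-H_m\to0,\qquad \Pi-H\to b\equiv\frac{M}{2\sqrt6}\qquad(a\to0).\tag{5}$$

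Finally, a model is called **phantom** if $\rho_{DE}$ is non-negative and non-decreasing on $0<a\le1$. This means $\omega_{DE}\le-1$, with $\Lambda$CDM included as the boundary case.

## III. The model

### A. Growth of structure for arbitrary $f$

**Result 1.** *In every regular model, the general solution of Eq. (2) is*

$$\delta=C_1\,\Pi+C_2\,(a-\Pi I),\qquad I(a)=\int_0^a\frac{ds}{\Pi(s)} .\tag{6}$$

*The solutions that vanish as $a\to0$ are those with $C_1=0$. If the model has a GR limit, the growing mode normalised by $D/a\to1$ satisfies*

$$D(a)=\frac53\left[a-Hf_Q\int_0^a\frac{ds}{Hf_Q}\right],\qquad D'(a)=\frac{5m}{6}\,\frac{I(a)}{a^4H}.\tag{7}$$

*Proof.* Using $d/dt=aH\,d/da$ and $1/f_Q=H/\Pi$, Eq. (2) becomes

$$(a^3H\delta')'=\frac{m}{2a^2\Pi}\,\delta .\tag{8}$$

By Eq. (3), $a^3H\Pi'=-m/(2a)$. The derivative of this is $m/(2a^2)$, so $\delta=\Pi$ solves Eq. (8).

The integral $I$ converges because $\Pi\ge\Pi(1)>0$. For $u=a-\Pi I$ we have $u'=-\Pi'I$, and hence $a^3Hu'=mI/(2a)$. Therefore

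$$(a^3Hu')'=\frac{m}{2a\Pi}-\frac{mI}{2a^2}=\frac{m}{2a^2\Pi}\,u ,$$

and $u$ is also a solution. It can be written as

$$u(a)=\int_0^a\left[1-\frac{\Pi(a)}{\Pi(s)}\right]ds .\tag{9}$$

As $\Pi$ is positive and strictly decreasing, $0<u<a$. Thus $u\to0$ as $a\to0$ while $\Pi$ does not, and the two solutions are independent. With a GR limit, Eq. (5) gives $\Pi\sim H_m\propto a^{-3/2}$, so $u\sim3a/5$. This yields Eq. (7). $\square$

For $f_Q=1$, Eq. (7) is Heath's integral after an integration by parts. For $f=Q+M\sqrt Q+\text{const}$ it is the solution of the problem considered in [14, 15].

Eq. (9) also settles the effect of the square-root term on any background. Changing $M$ leaves $H(a)$ fixed and adds a constant to $\Pi$. For $s<1$, the ratio $\Pi(1)/\Pi(s)$ increases strictly from $0$ to $1$ as $M$ runs through the values for which $\Pi(1)>0$. Hence $D(1)$ decreases strictly with $M$, and each value in $(0,5/3)$ is taken exactly once.

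### B. The power law model

For $f=\alpha+\beta Q^n$ with $\alpha,\beta>0$ and $n>1/2$, the model is regular and Eq. (1) gives $\beta(2n-1)Q^n=2\rho_m+\alpha$. With $E=H/H_0$,

$$E^{2n}=\tilde\Omega\,a^{-3}+1-\tilde\Omega,\qquad \tilde\Omega=\frac{2m}{2m+\alpha}.\tag{10}$$

Put $\nu=1-\frac1{2n}$ and $y=(1-\tilde\Omega)a^3/\tilde\Omega$. Then $\Pi\propto a^{-3\nu}(1+y)^\nu$ and $-a\Pi'/\Pi=3\nu/(1+y)$. An integration by parts gives

$$u=\Pi\int_0^a\frac{-s\,\Pi'}{\Pi^2}\,ds=\frac{3\nu}{3\nu+1}\,a\,(1+y)^\nu\,{}_2F_1\!\left(\nu+1,\nu+\tfrac13;\nu+\tfrac43;-y\right).$$

After Euler's transformation, the growing mode with $D/a\to1$ is

$$D(a)=a\;{}_2F_1\!\left(\frac13,\,1;\,\frac73-\frac1{2n};\,-\frac{1-\tilde\Omega}{\tilde\Omega}\,a^3\right).\tag{11}$$

At $n=1$ this is the familiar $\Lambda$CDM expression.

### C. Sharp bounds on phantom models

Fix $H_0$ and $\Omega_{m0}\in(0,1)$, and let $H_\Lambda$ and $D_\Lambda$ refer to $\Lambda$CDM with these values. The opposite extreme is a matter era that turns into de Sitter expansion at $a_e=\Omega_{m0}^{1/3}$:

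$$H_e=\max(H_m,H_0),\qquad \Pi_e=\begin{cases}H_m,&a\le a_e,\\[2pt] \tfrac12H_0\,(1+\Omega_{m0}a^{-3}),&a\ge a_e .\end{cases}\tag{12}$$

This pair satisfies Eq. (3). Let $D_e$ be given by Eq. (7) with $Hf_Q$ replaced by $\Pi_e$.

**Result 2.** *Every phantom model with a GR limit and $M=0$ satisfies, for $0<a\le1$,*

$$1\le\frac{G_{\rm eff}}{G}\le\frac{2}{1+\Omega_m(a)},\tag{13}$$

$$D_\Lambda'\le D'\le D_e',\qquad D_\Lambda\le D\le D_e ,\tag{14}$$

*where $\Omega_m(a)=\rho_m/(3H^2)$. None of these bounds can be improved.*

*Proof.* From $\dot\rho_{DE}=6H\dot H+3H\rho_m$ and $\dot\Pi=-\rho_m/2$ we obtain

$$\frac{d}{dt}(\Pi-H)=-\frac{\dot\rho_{DE}}{6H}.\tag{15}$$

Integrate by parts from $a=0$, using Eq. (5) and $\rho_{DE}=o(H)$. With $\rho_{DE}$ regarded as a function of $H$,

$$H(f_Q-1)=b-\frac{\rho_{DE}(H)}{6H}+\int_H^\infty\frac{\rho_{DE}(\tilde H)}{6\tilde H^2}\,d\tilde H .\tag{16}$$

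In a phantom model $0\le\rho_{DE}(\tilde H)\le\rho_{DE}(H)$ for $\tilde H\ge H$, so the integral lies between $0$ and $\rho_{DE}/(6H)$. For $b=0$ this gives $1-\frac12(1-\Omega_m)\le f_Q\le1$, which is Eq. (13).

Next, $H\ge H_m$ because $\rho_{DE}\ge0$, and $H\ge H_0$ because $H$ decreases. Also $H\le H_\Lambda$ because $\rho_{DE}$ is largest today. Thus $H_e\le H\le H_\Lambda$. For $b=0$, Eqs. (3) and (5) give

$$\Pi=H_m+\frac m2\int_0^a\left(\frac1{H_m}-\frac1H\right)\frac{ds}{s^4}.\tag{17}$$

The right side increases with $H$, so $\Pi_e\le\Pi\le H_\Lambda$. The second of Eqs. (7) now gives the bounds on $D'$, and integration gives those on $D$.

The lower bounds are attained by $\Lambda$CDM. For the upper bounds we use expansion laws of the modified polytropic Cardassian type [17],

$$H_\ell^2=H_0^2\left(x^\ell+1-\Omega_{m0}^\ell\right)^{1/\ell},\qquad x=\Omega_{m0}a^{-3},\quad \ell\ge1 .\tag{18}$$

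Each $H_\ell$ is strictly decreasing in $a$ and equals $H_0$ at $a=1$. The quantity $H_\ell^2/H_0^2-x$ is positive and non-increasing in $x$, so the history is phantom and $H_e\le H_\ell\le H_\Lambda$.

Define $\Pi_\ell$ by Eq. (17), so that $\Pi_\ell\ge\Pi_e>0$, and set $f=12H_\ell\Pi_\ell-2\rho_m$ as a function of $Q=6H_\ell^2$. Eq. (3) states that $d\rho_m=6H_\ell\,d\Pi_\ell$. Hence $df=12\Pi_\ell\,dH_\ell$ and $f_Q=\Pi_\ell/H_\ell$. This $f$ satisfies Eq. (1), is regular, and has a GR limit with $M=0$.

As $\ell\to\infty$, $H_\ell\to H_e$ pointwise. Dominated convergence in Eqs. (17) and (7) gives $\Pi_\ell\to\Pi_e$, $D_\ell'\to D_e'$ and $D_\ell\to D_e$. Since $\Pi_e/H_e=(1+\Omega_m)/2$, the upper bound in Eq. (13) is approached as well. $\square$

The extreme value today is an elementary integral,

$$D_e(1)=\frac53\left[1-(1+\Omega_{m0})\left(\frac{a_e}{5}+\int_{a_e}^1\frac{s^3\,ds}{s^3+\Omega_{m0}}\right)\right].\tag{19}$$

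For $\Omega_{m0}=0.3$, to three figures, the present value of $G_{\rm eff}/G$ lies between $1$ and $1.54$, and $D(1)$ lies between $0.779$ and $0.910$. The quantity $aD'$, which fixes the redshift-space distortion signal for a given primordial amplitude, lies today between $0.399$ and $0.524$.

Part of this argument also covers models that cross the phantom divide. For $M=0$, the upper bound in Eq. (13) needs only $\rho_{DE}\ge0$, and the lower bound holds throughout an initial phantom epoch. For any $M$, Eq. (15) shows that $H(G/G_{\rm eff}-1)$ has a local minimum exactly at a crossing from phantom to quintessence behaviour.

## IV. Acoustic scale of the cosmic microwave background

The cosmic microwave background fixes the physical matter density and the distance to last scattering, rather than $H_0$ and $\Omega_{m0}$. We therefore compare a model that has a GR limit with a flat $\Lambda$CDM model, marked by bars, with the same $m$ and the same distance. Define

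$$\Theta(a)=\int_0^a\left(\frac1H-\frac1{\bar H}\right)\frac{ds}{s^2}.$$

By Eq. (5), $\Theta=o(a^2)$ at early times. We idealise last scattering as occurring at $a=0$, so that equality of the acoustic scales means

$$\Theta(1)=0 .\tag{20}$$

Then $\Theta=\bar\chi(z)-\chi(z)$, where $\chi$ is the comoving distance. In this section we use units with $\bar H_0=1$, and write

$$\Delta=\bar H-\Pi,\qquad J=\int_0^1\frac{ds}{\bar H}=1-\frac35\bar D(1).$$

**Result 3.** *Consider a model with a GR limit that satisfies Eq. (20).*

*(i) The following identity is exact:*

$$D(1)-\bar D(1)=\frac53\int_0^1W\Delta\,ds,\qquad W(s)=2Js-\frac{\Pi(1)}{\bar H(s)\,\Pi(s)} .\tag{21}$$

*(ii) If $\frac14\le\bar\Omega_{m0}\le\frac13$ and $\Pi(1)H\le\frac54\bar H$ on $(0,1]$, then*

$$W(s)\ge W_0(s)\equiv2Js-\frac{5}{\bar H(1+4\bar H)}>0 .\tag{22}$$

*(iii) Suppose that $\frac14\le\bar\Omega_{m0}\le\frac13$ and $M\le0$, and that $H\le\frac54\bar H$ and $\chi\le\bar\chi$ at all $z\ge0$. Then $\Delta\ge0$ and*

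$$D(1)-\bar D(1)\ge\frac53\int_0^1W_0\,\Delta\,ds\ge0 .\tag{23}$$

*Moreover, $D(1)=\bar D(1)$ only if $H\equiv\bar H$ and $f_Q\equiv1$.*

*Proof.* (i) Eq. (3) holds in both models, so $\Delta'=m\Theta'/(2a^2)$. By Eq. (5), $\Delta\to-b$ as $a\to0$. Eq. (20) then gives $\int_0^1s^2\Delta'\,ds=0$, that is,

$$\Delta(1)=2\int_0^1s\,\Delta\,ds .\tag{24}$$

From Eq. (7) and $\Pi(1)=1-\Delta(1)$,

$$\frac35\left[D(1)-\bar D(1)\right]=\int_0^1\left[\frac1{\bar H}-\frac{\Pi(1)}{\Pi}\right]ds=J\Delta(1)-\int_0^1\frac{\Pi(1)\,\Delta}{\bar H\,\Pi}\,ds .$$

Substituting Eq. (24) gives Eq. (21).

(ii) By Eq. (3) and the hypothesis,

$$\Pi(s)-\Pi(1)=\frac m2\int_s^1\frac{da}{a^4H}\ge\frac45\,\Pi(1)\left[\bar H(s)-1\right].$$

Hence $\Pi(1)/\Pi(s)\le5/(1+4\bar H)$, which gives $W\ge W_0$.

We next show that $J>0.52$. Since $J$ decreases with $\bar\Omega_{m0}$, it suffices to take $\bar\Omega_{m0}=1/3$. Eq. (11) with $n=1$ and Pfaff's transformation give

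$$\bar D(1)=3^{-1/3}\sum_{k\ge0}t_k,\qquad t_k=\frac{(1/3)_k}{k!}\,\frac{5}{5+6k}\left(\frac23\right)^k .$$

Because $t_{k+1}<\frac23t_k$, the sum is less than

$$\sum_{k=0}^4t_k+3t_5=1+\frac{10}{99}+\frac{40}{1377}+\frac{560}{50301}+\frac{2800}{570807}+\frac{3\cdot416}{177147}<1.1532 .$$

With $3^{-1/3}<0.6934$ we get $\bar D(1)<0.8$. Thus $J>0.52$ and $(2J)^3>1.124$.

Now put $\epsilon=\bar H(s)-1\ge0$, so that $s^3=\bar\Omega_{m0}/(\bar\Omega_{m0}+2\epsilon+\epsilon^2)$. The inequality $W_0>0$ is $2Js(1+\epsilon)(1+\frac45\epsilon)>1$. On cubing, it becomes

$$\bar\Omega_{m0}\left[(2J)^3(1+\epsilon)^3\left(1+\tfrac45\epsilon\right)^3-1\right]-2\epsilon-\epsilon^2>0 .$$

The left side is at least

$$\tfrac14\left[1.124\,(1+5.4\epsilon+12.12\epsilon^2)-1\right]-2\epsilon-\epsilon^2\ \ge\ 0.031-0.49\epsilon+2.4\epsilon^2 .$$

The last quadratic has discriminant $0.2401-0.2976<0$, so it is positive.

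(iii) Integrating $\Delta'=m\Theta'/(2a^2)$ by parts, with $\Theta=o(a^2)$, gives

$$\Delta(a)=-b+\frac m2\left[\frac{\Theta(a)}{a^2}+2\int_0^a\frac{\Theta(s)}{s^3}\,ds\right].\tag{25}$$

This is non-negative when $b\le0$ and $\Theta\ge0$. In particular $\Pi(1)\le1$, so (ii) applies and Eq. (23) follows. If $D(1)=\bar D(1)$, then $\Delta\equiv0$. Eq. (3) then gives $H\equiv\bar H$, and so $f_Q\equiv1$. $\square$

**Corollary.** *Let a phantom model have a GR limit with $M\le0$ and satisfy Eq. (20), with $\frac14\le\bar\Omega_{m0}\le\frac13$, $H_0\le\frac54\bar H_0$ and $H\not\equiv\bar H$. Then $H_0>\bar H_0$ and $D(1)>\bar D(1)$.*

*Proof.* The difference $H^2-\bar H^2=(\rho_{DE}-\bar\rho_\Lambda)/3$ is non-decreasing in $a$. By Eq. (20) it takes both signs, so it is first negative and finally positive. Hence $H_0>\bar H_0$. It also follows that $\Theta$ first rises and then falls to zero, so $\Theta\ge0$. Finally,

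$$\frac{H^2}{\bar H^2}\le1+\frac{H_0^2-\bar H_0^2}{\bar H^2}\le\frac{H_0^2}{\bar H_0^2}\le\left(\frac54\right)^2 .$$

Part (iii) of Result 3 now applies. $\square$

The hypotheses are mild. The Planck value $\bar\Omega_{m0}\simeq0.315$ is in the stated range, and $H_0$ may be as large as about $84\ {\rm km\,s^{-1}Mpc^{-1}}$.

For a given early-time spectrum, the rms fluctuation in spheres of fixed radius is proportional to $D(1)$. A larger $H_0$ also shrinks the radius $8h^{-1}$ Mpc, which raises $\sigma_8$ further. Within this range of parameters, a phantom model with a GR limit can therefore avoid raising $\sigma_8$ only if $M>0$. The remedy that Li et al. [9] found for one function is thus necessary for all of them, and by Sec. III A a large enough $M$ is also sufficient. No claim is made about $S_8=\sigma_8\sqrt{\Omega_{m0}/0.3}$, since $\Omega_{m0}$ decreases in this comparison.

## V. Diagnostics of the Phantom Phase and Age of the Universe

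### A. $Om(z)$ diagnostic

The diagnostic of Sahni et al. [18],

$$Om(z)=\frac{E^2-1}{(1+z)^3-1},$$

is the slope of a chord of $E^2$ regarded as a function of $(1+z)^3$. By Eq. (10), for $f=\alpha+\beta Q^n$ with dust this function is strictly convex for $n<1$, linear for $n=1$ and strictly concave for $n>1$. So $Om(z)$ increases at all redshifts for $\frac12<n<1$, and decreases at all redshifts for $n>1$.

The best fit of [5] has $n=1.043$, for which gravity alone gives a falling $Om(z)$. The Hubble rate fitted there contains a further term proportional to $(1+z)^{3(1+\omega)}$ with $\omega=-1.15$, which represents a phantom fluid. The rising $Om(z)$ is due to that term. In general the background cannot tell the two origins apart, since $f$ can be reconstructed from $H(a)$ as in Sec. III C. Growth and lensing can.

### B. A diagnostic independent of $f$

Allow an additional fluid $(\rho_x,p_x)$ that does not cluster, so that it enters Eq. (1) while Eq. (2) keeps its form. Let $\sigma(z)\propto\delta$ be the rms matter fluctuation on a fixed comoving scale, and let $g=d\ln\sigma/d\ln a>0$. The ratio of lensing to peculiar velocities introduced by Zhang et al. [19] is here $E_G=\Omega_{m0}/(f_Q\,g)$. Define

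$$\mathcal N(z)=(1+z)\,\sigma(z)\left[\frac32+\frac{E^2(z)}{(1+z)^3E_G(z)}\right].\tag{26}$$

**Result 4.** *For every $f$ with $f_Q>0$,*

$$\frac{d\mathcal N}{d\sigma}=-\frac32\,(1+z)\,\frac{\rho_x+p_x}{\rho_m}.\tag{27}$$

*Thus $\mathcal N$ is constant if the dark energy is purely geometrical, whatever its effective equation of state. It increases with time exactly when the additional fluid violates the null energy condition.*

*Proof.* Let $K=\Pi\,a^2\dot\sigma+m\sigma/(2a)$. By Eq. (2),

$$\Pi\,\frac{d}{dt}(a^2\dot\sigma)=\frac{mH\sigma}{2a},$$

which cancels the term $\sigma\,\frac{d}{dt}\frac{m}{2a}$ in $\dot K$. Using $\dot\Pi=-(\rho_m+\rho_x+p_x)/2$, what remains is

$$\dot K=a^2\dot\sigma\left(\dot\Pi+\frac{\rho_m}2\right)=-\frac12a^2\dot\sigma\,(\rho_x+p_x).$$

Since $\Pi\dot\sigma=H^2f_Q\,g\,\sigma=mE^2\sigma/(3E_G)$, we have $K=m\mathcal N/3$. Eq. (27) follows from $a^2/m=(1+z)/\rho_m$. $\square$

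For $\Lambda$CDM, the constancy of $\mathcal N$ is equivalent to the classical relation between the growth rate and the growth factor [20]. Conserved quantities have also been used to test the concordance model in [21, 22]. The null hypothesis of Eq. (26) is instead the whole class of $f(Q)$ models described by Eqs. (1) and (2) with dust. The expression contains no derivative or integral of the data, and no explicit $f$, $M$ or $\Omega_{m0}$. Different values of $\mathcal N$ at two redshifts would exclude the entire class.

### C. Age of the Universe

The age is $t_0=\int_0^1da/(aH)$. The inequalities $H_e\le H\le H_\Lambda$ of Sec. III C hold for every regular phantom model and give

$$\frac{2\,{\rm artanh}\sqrt{1-\Omega_{m0}}}{3\sqrt{1-\Omega_{m0}}}\ \le\ H_0t_0\ \le\ \frac23-\frac13\ln\Omega_{m0}.\tag{28}$$

The family (18) shows that both ends are optimal. For $\Omega_{m0}=0.3$ the range is approximately $0.964$ to $1.068$.

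## VI. Conclusion

The sub-horizon growth equation of coincident $f(Q)$ gravity has the solution $Hf_Q$ for every regular $f$, and its growing mode is the quadrature (7). This extends the exact solutions known for $\Lambda$CDM and power law backgrounds to an arbitrary background, and allows phantom models to be constrained as a class.

For phantom models with a GR limit and no square-root term, Eqs. (13), (14) and (28) give the optimal ranges of the gravitational coupling, the growth and the age. At fixed acoustic scale, and within the parameter range of Sec. IV, every such model other than $\Lambda$CDM raises $\sigma_8$ together with $H_0$. For $f=\alpha+\beta Q^n$, the growth factor is Eq. (11), and a rising $Om(z)$ of geometrical origin requires $n<1$. The diagnostic $\mathcal N(z)$ separates a geometrical phantom phase from a phantom fluid without any choice of $f$.

We have not fitted any data. The results on $f_Q$, $Om(z)$ and the age use only the background equations. Those on growth and lensing assume the quasi-static description, whose validity in view of strong coupling remains open.
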